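\documentclass[12pt,a4paper]{amsart}
\usepackage[hmargin=30mm,vmargin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\ZZ{\mathbb Z}
\def\HH{\mathbb H}
\def\XX{\mathbb X}
\def\C{\mathcal C}
\def\U{\mathcal U}
\newcommand{\SL}{\operatorname{SL}}

\begin{document}

\title[Coarsely embeddable sofic approximations]{Coarsely embeddable sofic approximations of $\SL_2(\ZZ[1/p])$ and of lattices in products of two trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The group $\SL_2(\ZZ[1/p])$ is a-T-menable, but all of its box spaces are expanders. We show that it nevertheless has a sofic approximation which coarsely embeds into Hilbert space. The same holds for torsion-free cocompact lattices in products of two trees, including the simple groups of Burger and Mozes. The approximations are finite covers of complexes with hyperbolic fundamental group, in which a small proportion of the defining relations is omitted.
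\end{abstract}

\maketitle

\section{Introduction}

One would like to recognise a-T-menability of a group from the geometry of finite graphs approximating it. For a residually finite group, the obvious candidates are its box spaces. If one of them coarsely embeds into Hilbert space, then the group is a-T-menable \cite[Proposition~11.26]{Roe}. Arzhantseva, Guentner and \v Spakula \cite{AGS} found such a box space for the free group. Recently, Qiao, Song, Wang and Zhang \cite{QSWZ} proved that a box space embeds exactly when its Higson--Lafforgue--Skandalis (HLS) groupoid is a-T-menable.

Finite quotients do not suffice in general. As recalled in \cite[Example~4.4]{QSWZ}, the a-T-menable group $\SL_2(\ZZ[1/p])$ has property $(\tau)$. Hence all of its box spaces are expanders, and none of its HLS groupoids is a-T-menable. One response is to weaken the notion of embedding, as in \cite{CWW}. Another is to keep that notion and allow sofic approximations in place of finite quotients.

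Alekseev and Finn-Sell \cite{AF} proved that a group with a coarsely embeddable sofic approximation is a-T-menable; an asymptotic embedding is already enough. The difficulty in the converse direction is that a sofic approximation describes the group only around most points and up to a bounded scale, whereas an embedding must control every pair of points. See \cite{AF} and the work of Alekseev and Biz \cite{AB}, in particular \cite[Question~5.3]{AB}. Our first result shows that property $(\tau)$ is no obstruction.

\begin{introthm}\label{thm:A}
For every prime $p$, the group $\SL_2(\ZZ[1/p])$ has a sofic approximation by connected graphs whose coarse disjoint union coarsely embeds into Hilbert space.
\end{introthm}

The graphs carry their own path metrics, and no vertices are discarded. By \cite{STY}, the coarse groupoid of this approximation is a-T-menable. Theorem~\ref{thm:A} is a case of the following.

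\begin{introthm}\label{thm:B}
Let $G$ act cocompactly and without inversions on a locally finite tree, with finitely generated non-abelian free vertex stabilisers. Let $\XX$ be the hyperbolic plane or a locally finite simplicial tree. Suppose that $G$ also acts on $\XX$, by isometries or automorphisms respectively, and that each of these stabilisers acts on $\XX$ freely, properly and with finite covolume. Then every group containing $G$ with finite index has a sofic approximation which coarsely embeds into Hilbert space.
\end{introthm}

Theorem~\ref{thm:B} covers all torsion-free cocompact lattices in a product of two regular trees of valence at least three. Among them are the simple groups of Burger and Mozes \cite{BM}, which have no box spaces at all.

The proof has three parts. First, we construct finite complexes in which most defining relations of $G$ hold, and whose fundamental groups are hyperbolic and virtually special. The pieces are glued in finite covers, following Haglund and Wise \cite{HW12} and Agol \cite{Agol}. Their method needs malnormality, which fails badly in $G$. We create it by omitting a small random set of relations.

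Second, we place walls on these complexes, with estimates independent of the complex. For $\XX=\HH^2$ the walls come from Crofton's formula and a Poisson process of long segments. They are made periodic by the matching argument for free groups used by Bowen \cite{Bow}.

In a finite cover, these walls control only pairs of points at bounded distance. The third part separates all remaining pairs, using a relative version of the homology covers of \cite{AGS}. The constants there depend on the complex, which is harmless because the walls handle every smaller scale.

\subsection*{Organisation}
Section~\ref{sec:pre} fixes notation and states the results we quote. Sections~\ref{sec:models}, \ref{sec:walls} and \ref{sec:far} carry out the three parts. The theorems are proved in Section~\ref{sec:proof}, and Section~\ref{sec:concl} records what remains open.

\section{Preliminaries}\label{sec:pre}

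\begin{defn}
Let $S$ be a finite generating family of a group $\Gamma$, and let $F_S$ be the free group on $S$. A \emph{sofic approximation} of $\Gamma$ is a sequence of finite transitive right $F_S$-sets $\Omega_k$ such that the proportion of points fixed by $w\in F_S$ tends to $1$ if $w$ is trivial in $\Gamma$, and to $0$ otherwise. It is \emph{embeddable} if the coarse disjoint union of the Schreier graphs coarsely embeds into Hilbert space.
\end{defn}

We regard $S$ as part of the approximation. Since each $\Omega_k$ is finite, embeddability follows if there are uniformly Lipschitz maps $F_k$ from $\Omega_k$ to Hilbert space and a function $\beta$ such that, for each $r$ and all sufficiently large $k$,
\begin{equation}\label{eq:criterion}
\|F_k(x)-F_k(y)\|^2\le r\quad\Longrightarrow\quad d(x,y)\le\beta(r).
\end{equation}

\begin{lem}\label{lem:index}
If a finite-index subgroup $G\le\Gamma$ has an embeddable sofic approximation, then so does $\Gamma$.
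\end{lem}

\begin{proof}
Let $\Omega_k$ be the approximation, with generating family $S$, and let $R\ni1$ be a transversal for $G\backslash\Gamma$. For $r\in R$ and $s\in S\sqcup R$, write $rs=w(r,s)r'$ with $r'\in R$ and $w(r,s)\in F_S$. Choose $w(1,s)=s$ for $s\in S$ and $w(1,s)=1$ for $s\in R$. The rule $(x,r)s=(xw(r,s),r')$ defines a sofic approximation $\Omega_k\times R$ of $\Gamma$. The projections to $\Omega_k$ are uniform quasi-isometries.
\end{proof}

A subset of a group is \emph{separable} if it is closed in the profinite topology. We write \emph{virtually special} for virtually compact special, and use this notion only through the following facts.

\begin{thm}\label{thm:tools}
\begin{enumerate}
\item Let $\Lambda$ be the fundamental group of a finite graph of finitely generated free groups. Suppose that, for some $L$, no non-trivial element fixes a segment of length $L$ in the Bass--Serre tree. Then $\Lambda$ is hyperbolic with quasiconvex vertex groups \cite[Theorem~1.2]{Kap}, and is virtually special \cite[Theorem~13.3]{Wise}.
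\item In a hyperbolic virtually special group, quasiconvex subgroups are separable \cite{HW08}.
\item A virtually special group has a finite-index subgroup which embeds in a finitely generated right-angled Coxeter group as a virtual retract, hence as a separable subgroup \cite{HW08,DJ}.
\item Let $P_1,\dots,P_n$ be a malnormal family of quasiconvex subgroups of a hyperbolic virtually special group $\Lambda$. There are finite-index subgroups $\dot P_i\le P_i$ with the following property. For any finite-index $N_i\trianglelefteq P_i$ with $N_i\le\dot P_i$, some finite-index $\Lambda'\trianglelefteq\Lambda$ satisfies $\Lambda'\cap P_i=N_i$ for all $i$ \cite[Theorem~1.4]{She}.
\item In a finitely generated virtually free group, the product of two finitely generated subgroups is separable \cite{Nib}.
\end{enumerate}
\end{thm}

From now on, $G$ is as in Theorem~\ref{thm:B}. Write it as the fundamental group of a graph of groups over a finite graph $\Delta$. Each vertex $v$ has a free group $A_v\le G$. Each oriented edge $e$, from $o(e)$ to $t(e)$, has a finite-index subgroup $C_e\le A_{o(e)}$ and an element $t_e\in G$, with $t_{\bar e}=t_e^{-1}$, such that
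\[
\theta_e\colon C_e\to C_{\bar e},\qquad \theta_e(c)=t_e^{-1}ct_e,
\]
is an isomorphism. Declare one orientation of each edge positive.

Fix free bases $S_v$ of $A_v$ and $B_e$ of $C_e$, with $\theta_e(B_e)=B_{\bar e}$. If $\XX=\HH^2$, let $S_v$ consist of the side pairings of an ideal fundamental polygon for $A_v$.

\begin{defn}
A \emph{model} $Z$ consists of non-empty finite right $A_v$-sets $Z_v$ and bijections $\tau_e\colon Z_{o(e)}\to Z_{t(e)}$ with $\tau_{\bar e}=\tau_e^{-1}$. Its graph has \emph{horizontal} edges from $z$ to $zs$, for $s\in S_v$, and \emph{vertical} edges from $z$ to $\tau_ez$, for positive $e$. The $A_v$-orbits are called \emph{layers}.

A \emph{cell} is a triple $(z,e,c)$ with $z\in Z_{o(e)}$ and $c\in B_e$. It is identified with $(\tau_ez,\bar e,\theta_ec)$. It is \emph{closed} if $\tau_e(zc)=(\tau_ez)\theta_e(c)$.
\end{defn}

We also view $(z,e,c)$ as an edge from $z$ to $zc$. A reduced word in $B_e$ then labels a \emph{path of cells} starting at any given point.

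Given a set $\C$ of closed cells, let $X(Z,\C)$ be the graph of $Z$ with a $2$-cell attached along the loop described by each member of $\C$. This is a graph of spaces. Its vertex spaces are the layers. Its edge spaces over a positive edge $e$ are the components of the graph with vertex set $Z_{o(e)}$ and edge set $\{(z,e,c)\in\C\}$. The attaching maps are $\pi_1$-injective.

\section{Hyperbolic models}\label{sec:models}

A \emph{pattern} consists of the following data:
\begin{itemize}
\item finite-index subgroups $N_v\trianglelefteq A_v$, with $N_{o(e)}\le C_e$ for all $e$;
\item a finite graph $\Theta$ mapping to $\Delta$;
\item for each vertex $u$ over $v$ and each $e$ with $o(e)=v$, a bijection between the edges leaving $u$ over $e$ and the $C_e$-orbits in $A_v/N_v$.
\end{itemize}
We write $A_u,C_f,B_f,\theta_f$ for the data at the images in $\Delta$ of a vertex $u$ and an edge $f$ of $\Theta$. The pattern has \emph{girth at least $g$} if $\Theta$ does, and if every non-trivial element of $N_v$ has length at least $g$ in $S_v$ and in each $B_e$ with $o(e)=v$.

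Patterns of any girth exist. Indeed, take $|\chi(A_v)|$ vertices over $v$. They carry $|\chi(A_v)|[A_v:C_e]=|\chi(C_e)|$ half-edges over $e$, which can be paired with those over $\bar e$. Now pass to a cover of large girth, and take the $N_v$ deep enough.

Let $J$ be a set of edges of $\Theta$, closed under reversal. A \emph{partial model over $J$} has a finite $A_u$-set $Z_u$ for each vertex $u$ over $v$, with an equivariant map to $A_v/N_v$. Write $Z_f\subseteq Z_{o(f)}$ for the preimage of the orbit corresponding to $f$. The partial model also has bijections $\tau_f=\tau_{\bar f}^{-1}\colon Z_f\to Z_{\bar f}$ for $f\in J$. Cells over $J$ and the complexes $X(Z,\C)$ are defined as before. When $J$ contains all edges, taking disjoint unions gives a model, which we say lies \emph{over the pattern}.

\begin{defn}
A \emph{ladder} of length $k$ in $\C$ consists of a non-backtracking path $f_1,\dots,f_k$ in $J$, points $z_i\in Z_{f_i}$, non-trivial cyclically reduced elements $g_i\in C_{f_i}$ and elements $a_i\in A_{t(f_i)}$. We require that $g_i$ labels a closed path of cells of $\C$ at $z_i$, and that
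\[
z_{i+1}=(\tau_{f_i}z_i)a_i,\qquad g_{i+1}=a_i^{-1}\theta_{f_i}(g_i)a_i\qquad(1\le i<k).
\]
\end{defn}

Absence of ladders of a given length passes to subsets of $\C$ and to covers of $X(Z,\C)$. The aim of this section is the following.

\begin{prop}\label{prop:model}
For any $\delta>0$ and $g$, there are a model $Z$ over a pattern of girth at least $g$, an integer $L$, and a set $\C$ of closed cells, such that $\C$ contains a proportion at least $1-\delta$ of all cells and has no ladder of length $L$.
\end{prop}

\begin{lem}\label{lem:hyp}
Let $\C$ be a set of closed cells in a partial model, with no ladder of length $L$. Let $\Lambda$ be the fundamental group of a component of $X(Z,\C)$. Then every segment of the Bass--Serre tree with non-trivial pointwise stabiliser projects to a non-backtracking path in $\Theta$ of length less than $L$. In particular, $\Lambda$ is hyperbolic and virtually special, and the layer groups are quasiconvex.
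\end{lem}

\begin{proof}
A lifted layer over $u$ is a copy of $A_u$. The part of it over an edge $f$ is a single coset of $C_f$, and the lifted edge spaces over $f$ are disjoint subtrees of the Cayley tree of this coset.

Let $\gamma\ne1$ fix a segment. Then $\gamma$ has an axis in each edge space of the segment. Two consecutive edge spaces cannot lie in the same coset, since both would contain the axis of $\gamma$ there. So the projection does not backtrack. Choosing a vertex on each axis gives a ladder of the same length as the segment. The last assertion follows from Theorem~\ref{thm:tools}(1).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:model}]
Fix a rational $0<\varepsilon<\min(1,\delta/5)$. Put $q=2\max_e|B_e|$ and $D=\max_e|\chi(C_e)|$, and choose $L$ with $q(1-\varepsilon)^L<1$. Below, the lengths $|h_i|$ are taken in the bases $B_e$, and all other lengths in the bases $S_v$.

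\smallskip
\emph{Step 1: detecting ladders locally.}
In a ladder of length $L$, let $\ell_i\ni1$ be the axis of $g_i$ in the Cayley tree of $C_{f_i}$. Then $\theta_{f_i}(\ell_i)$ and $a_i\ell_{i+1}$ are uniform quasigeodesics in $A_{t(f_i)}$ with the same endpoints. Their Hausdorff distance is at most a constant $\kappa$ depending only on the graph of groups. After sliding $z_2,\dots,z_L$ successively along their loops, we may assume that $|a_i|\le\kappa$.

For each vertex $h_1\in\ell_1$, we can then choose vertices $h_i\in\ell_i$ with
\begin{equation}\label{eq:test}
|a_i|\le\kappa,\qquad |\theta_{f_i}(h_i)^{-1}a_ih_{i+1}|\le\kappa\qquad(1\le i<L).
\end{equation}
For $h_1=1$, take all $h_i=1$. When $h_1$ moves by one edge, each $h_i$ moves by at most a constant $\kappa_L$. As $h_1\to\infty$, so does each $h_i$. Hence, for any $n$, some choice satisfies
\begin{equation}\label{eq:min}
n\le\min_i|h_i|\le n+\kappa_L.
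\end{equation}

Call a tuple $(f_i,a_i,h_i)$ a \emph{test} if $f_1,\dots,f_L$ is non-backtracking, $h_i\in C_{f_i}$, and \eqref{eq:test} and \eqref{eq:min} hold. A test is determined by its path, the bounded elements in \eqref{eq:test}, and the index and value of a shortest $h_i$. So at most $Mq^n$ tests start with a given edge, and all $|h_i|\le Mn$. Here $M$ depends on $L$ but not on $n$ or the pattern. Choose $n$ with
\begin{equation}\label{eq:n}
Mq^nD^L(1-\varepsilon)^{Ln}\le\varepsilon.
\end{equation}
Increase $g$ so that $g>\max(Mn,L+2)$, and fix a pattern of girth at least $g$.

\smallskip
\emph{Step 2: the inductive hypotheses.}
We construct partial models over increasing sets $J$, in which some cells are \emph{marked}. Consider data $(f_i,a_i,h_i)$, where $f_1,\dots,f_k$ is a non-backtracking path in $J$, $1\le k\le L$ and $|h_i|<g$. An \emph{occurrence} of these data is a sequence $z_i\in Z_{f_i}$ with $z_{i+1}=(\tau_{f_i}z_i)a_i$, such that each $h_i$ labels a path of marked cells from $z_i$. Any one term determines the sequence.

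Call $z\in Z_f$ \emph{$f$-bad} if it is the first term of an occurrence of a test with $f_1=f$. Let $\C_J$ consist of the marked cells $(z,f,c)$ for which neither $z$ nor $zc$ is $f$-bad, and neither $\tau_fz$ nor $(\tau_fz)\theta_f(c)$ is $\bar f$-bad. We maintain the following conditions, for some number $m$.
\begin{enumerate}
\item[(I1)] $|Z_f|=m/|\chi(C_f)|$ for every edge $f$ of $\Theta$.
\item[(I2)] For $f\in J$, the proportion of marked cells over $f$ is $1-\varepsilon$.
\item[(I3)] Any data as above have at most $D^{k-1}m(1-\varepsilon)^{\sum|h_i|}$ occurrences.
\item[(I4)] All cells of $\C_J$ are closed.
\end{enumerate}
By Step 1, $\C_J$ has no ladder of length $L$, since its first point would be bad. For $J=\emptyset$, let $Z_u$ be a union of copies of $A_v/N_v$ with $|Z_u|=m/|\chi(A_u)|$.

\smallskip
\emph{Step 3: adding an edge.}
Let $f\notin J$ have endpoints $u,u'$. A non-trivial non-backtracking path in $J$ with both ends in $\{u,u'\}$ has length at least $g-1>L$. By Lemma~\ref{lem:hyp}, in each component of $X(Z,\C_J)$ the groups of the layers over $u$ and $u'$ form a malnormal quasiconvex family.

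Each such layer meets $Z_f$ or $Z_{\bar f}$ in a single orbit of the corresponding edge group. Base the layer in that orbit. Identifying $C_{\bar f}$ with $C_f$, all these layer groups become finite-index subgroups of $C_f$. Choose a finite-index $N\trianglelefteq C_f$ contained in all the subgroups $\dot P_i$ of Theorem~\ref{thm:tools}(4). We obtain a finite regular cover of each component in which every point over $Z_f\cup Z_{\bar f}$ has stabiliser exactly $N$.

Take several copies of these covers, so that the total degree is the same over every component, and lift the marks. Occurrences lift and project, so (I1)--(I4) persist. Now $Z_f$ and $Z_{\bar f}$ are free $C_f/N$-sets of equal size. Choose $\tau_f$ uniformly among the equivariant bijections. Independently, mark each new cell with probability $1-\varepsilon$. All new cells are closed and bad points remain bad, so (I4) holds for every outcome.

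We check (I3) in expectation. A non-backtracking path of length at most $L$ uses the new edge at most once, say as $f_j$. The conditions with $i<j$ confine $z_j$ to a subset $U\subseteq Z_{f_j}$. Those with $i>j$ confine $\tau_{f_j}z_j$ to a subset $U'\subseteq Z_{\bar f_j}$. Neither subset depends on the random choices. The point $\tau_{f_j}z_j$ is uniformly distributed, and $h_j$ labels $|h_j|$ distinct cells. The expected number of occurrences is therefore
\[
\frac{|U|\,|U'|}{|Z_{f_j}|}\,(1-\varepsilon)^{|h_j|}.
\]
If $j>1$, then $|U|$ is bounded by (I3) for the initial subpath; otherwise $U=Z_{f_j}$. The same applies to $U'$. Since $m/D\le|Z_{f_j}|\le m$, the required bound follows.

There are finitely many outcomes, with rational probabilities. Take their disjoint union, with multiplicities proportional to these probabilities. This partial model satisfies (I1)--(I4) over $J\cup\{f,\bar f\}$.

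\smallskip
When $J$ contains all edges, (I3) and \eqref{eq:n} show that at most $\varepsilon|Z_f|$ points are $f$-bad. Hence $\C=\C_J$ contains a proportion at least $1-5\varepsilon$ of the cells.
\end{proof}

\section{Walls with uniform estimates}\label{sec:walls}

All cochains have coefficients in $\ZZ/2$. A \emph{wall} in a simply connected $2$-complex is a $1$-cocycle. It \emph{separates} two vertices if its sum along a path joining them is $1$. Given a family of walls with positive weights, let $d_w(x,y)$ be the total weight of the walls separating $x$ and $y$. Families may contain repetitions, and $d$ is the path metric of the $1$-skeleton.

\begin{prop}\label{prop:walls}
There are a constant $K_0$ and a function $\beta$ with the following property. For any $R$ and $\delta>0$, there are a connected model $Z$ over a pattern of girth at least $R$, and a set $\C$ of closed cells of proportion at least $1-\delta$, such that:
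\begin{enumerate}
\item the fundamental group $\Lambda$ of $X=X(Z,\C)$ is hyperbolic and virtually special;
\item $\widetilde X$ has a locally finite $\Lambda$-invariant weighted family of walls, with finitely many orbits and quasiconvex stabilisers;
\item $d_w\le K_0d$;
\item if $\beta(r)\le R$ and $d_w(x,y)\le r$, then $d(x,y)\le\beta(r)$.
\end{enumerate}
\end{prop}

Assign each vertical edge to the layer containing its initial vertex. The universal cover of a layer, together with these edges, is a tree $T_v$. It is the Cayley tree of $A_v$ with one pendant edge at each vertex for each positive $e$ leaving $v$.

Choose $o_v\in\XX$, in the interior of the fundamental polygon or at a vertex of the tree. Map $T_v$ to $\XX$ by sending $a$ to $ao_v$, the tip of the $e$-pendant edge at $a$ to $at_eo_{t(e)}$, and edges to geodesic arcs.

The boundary of a closed cell $(z,e,c)$, with $e$ positive, consists of two \emph{sides}. One runs from $\tau_ez$ through $z$ and $zc$ to $\tau_e(zc)$. The other is labelled $\theta_e(c)$. Lift them to $T_{o(e)}$ and $T_{t(e)}$, with $z$ and $\tau_ez$ lifted to $1$. After translating the second by $t_e$, their images form a closed polygon in $\XX$ which depends only on $(e,c)$.

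If $\XX$ is a tree, let $\Sigma$ be its set of edges, with counting measure $\mu$. If $\XX=\HH^2$, let $\Sigma$ be the space of geodesic segments of length $\ell$, and let $\mu$ be $1/\ell$ times the product of Crofton measure on geodesics and length measure for the midpoint. In both cases $\mu$ is $G$-invariant, and the members of $\Sigma$ crossed by an arc have measure equal to its length.

For $\sigma\in\Sigma$, let $w_\sigma$ be the cochain on $T_v$ recording which edges cross $\sigma$. By properness, its support has diameter bounded in terms of $\ell$.

Let $[x,y]$ be a non-trivial geodesic in $T_v$. The subtree \emph{behind $y$} is the component of $y$ after the last edge of $[x,y]$ is removed. A cochain \emph{shields} $[x,y]$ if its sum along $[x,y]$ is $1$ and it vanishes behind $y$.

\begin{lem}\label{lem:crofton}
There is a non-decreasing function $\rho$, with $0\le\rho(s)\le s$ and $\rho(s)\to\infty$, such that the following holds. For each $R$ and all large $\ell$, every geodesic $[x,y]$ in $T_v$ of length $s\le R$ satisfies
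\[
\mu\{\sigma:w_\sigma\text{ shields }[x,y]\}\ge2\rho(s).
\]
Moreover, the set of $\sigma$ crossing a fixed closed polygon an odd number of times has measure $O(1/\ell)$, and is empty in the tree case.
\end{lem}

\begin{proof}
In the tree case, $T_v\to\XX$ is a quasi-isometry. The image of the subtree behind $y$ projects near the end of the geodesic joining the images of $x$ and $y$. All but boundedly many edges of that geodesic therefore give shielding cochains.

Let $\XX=\HH^2$. The Cayley tree is dual to the tiling by ideal polygons. There is a constant $s_0$ such that, for large $s$, the edge of $[x,y]$ at distance $s_0$ from $y$ is dual to the boundary of a half-plane $H$ containing the image of the subtree behind $y$. The tiling is locally finite. So the distance $b$ from the image of $x$ to $H$ tends to infinity with $s$, uniformly in $[x,y]$.

The geodesics crossing the perpendicular from the image of $x$ to $H$ have measure $b$. Those which also meet $H$ have bounded measure, since the visual angle of $H$ decays exponentially with distance. On each remaining geodesic, a segment gives a shielding cochain as soon as it contains all intersection points with the image of $[x,y]$. The midpoints of such segments fill a length $\ell-O_R(1)$. This proves the first assertion.

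A segment crossing a closed polygon an odd number of times has an endpoint in its convex hull, up to a null set. This proves the second assertion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:walls}]
Let $K$ be a positive integer at least twice the length of the image of any edge of any $T_v$. We choose, in this order, a large integer $N$, a large length $\ell$, and a pair $(Z^0,\C^0)$ from Proposition~\ref{prop:model}. This pair has very large girth and omits a very small proportion of the cells. In particular, the cochains below have supports much smaller than the girth, so they can be lifted and projected unambiguously.

\smallskip
\emph{Step 1: random cochains on a layer.}
For a layer $\lambda\subseteq Z^0_v$, let $\Sigma_\lambda$ be the quotient of $\lambda\times\Sigma$ by $(za,\sigma)\sim(z,a\sigma)$. It has finite measure, because $A_v$ has finite covolume. Take a Poisson process on $\Sigma_\lambda$ of intensity $N\mu$. A point $[z,\sigma]$ gives a cochain on $\lambda$ and its pendant edges, by projecting $w_\sigma$ along $a\mapsto za$. We call these cochains, and their lifts to $T_v$, \emph{pieces}.

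We make two repairs. If more than $KN$ pieces are non-zero on an edge, set all of them to zero on that edge. Next, call a geodesic of length $s\le R$ deficient if fewer than $N\rho(s)$ lifted pieces shield it. For every edge lying on a deficient geodesic, add $N$ copies of its indicator as new pieces. Discard zero pieces. An edge indicator shields every geodesic containing that edge. So every outcome satisfies:
\begin{enumerate}
\item[(W1)] at most $(K+1)N$ pieces are non-zero on any edge;
\item[(W2)] every geodesic of length $s\le R$ is shielded by at least $N\rho(s)$ pieces.
\end{enumerate}
By Lemma~\ref{lem:crofton} and Chebyshev's inequality, the probability that a given edge is affected by a repair tends to zero as $N\to\infty$, uniformly for large $\ell$. Call the resulting finite multiset of pieces the \emph{state} of $\lambda$.

\smallskip
\emph{Step 2: coupling adjacent layers.}
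Let $\eta$ be an edge space of $X(Z^0,\C^0)$ over a positive edge $e$, joining $\lambda$ to $\lambda'$. Consider states of these layers and a partial matching between their pieces. Call a cell of $\eta$ \emph{clean} if matched pieces have equal sums on its two sides, and unmatched pieces have sum zero on their side.

Let $\Sigma_e\subseteq\Sigma$ be a locally finite fundamental domain for $C_e$. For vertices $z$ of $\eta$ and $\sigma\in\Sigma_e$, consider the maps
\[
(z,\sigma)\mapsto[z,\sigma]\in\Sigma_\lambda,\qquad
(z,\sigma)\mapsto[\tau_ez,t_e^{-1}\sigma]\in\Sigma_{\lambda'}.
\]
They preserve measure. They are injective because $\eta$ lies in one $C_e$-orbit, its image lies in one $C_{\bar e}$-orbit, and point stabilisers lie in these edge groups. Couple the two Poisson processes so that they agree on this common part, and match the corresponding pieces.

Suppose that all cells over $e$ within distance $r_1$ of $z$ belong to $\C^0$, where $r_1$ is large in terms of $\ell$. Let $\sigma$ meet the polygon of $(e,c)$. Then $\sigma=c'\sigma_0$ with $\sigma_0\in\Sigma_e$ and $c'\in C_e$ of length at most $r_1$. Hence $[z,\sigma]=[zc',\sigma_0]$ corresponds to
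\[
[\tau_e(zc'),t_e^{-1}\sigma_0]=[(\tau_ez)\theta_e(c'),t_e^{-1}\sigma_0]=[\tau_ez,t_e^{-1}\sigma].
\]
So $(z,e,c)$ is clean unless one of its edges was repaired, or some Poisson point crosses its polygon an odd number of times. The latter event has probability $O(N/\ell)$. With our order of choices, the expected proportion of cells which are omitted or not clean is less than $\delta/2$.

\smallskip
\emph{Step 3: a finite realisation.}
For each $\eta$ and each pair of states, fix a matching which maximises the number of clean cells. That number is a bounded function on a countable set.

Take the same large number of copies of every layer, and assign states to them with empirical distribution close to the law from Step 1. For each $\eta$, pair the copies of $\lambda$ with those of $\lambda'$ so that the empirical joint distribution is close to the coupling from Step 2. Join each pair by a copy of $\eta$.

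This gives a finite cover of $X(Z^0,\C^0)$ in which a proportion at least $1-\delta$ of all cells are clean. Some component has the same property. Let $Z$ be its model and $\C$ its set of clean cells. The bound on ladders is inherited, so (1) follows from Lemma~\ref{lem:hyp}.

\smallskip
\emph{Step 4: the walls.}
Let $\tilde\eta$ be an edge space of $\widetilde X$. A lifted piece in either adjacent layer has a \emph{trace} on $\tilde\eta$, given by its sums along the sides of the cells. Traces have bounded diameter. Since the girth is large, the traces of distinct lifts of one piece are much further apart than this bound.

By cleanliness, the traces of all lifts of an unmatched piece add up to zero. For two matched pieces, these totals agree. It follows that the non-zero traces from the two sides are equal in pairs. Link the corresponding lifted pieces. This rule is $\Lambda$-invariant.

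A connected class of linked pieces occupies a subtree of the Bass--Serre tree, with one piece in each layer of that subtree. The sum of its pieces vanishes on the boundary of every $2$-cell, so it is a wall. Give it weight $1/N$. The vertical edges of each $\tilde\eta$ also form a wall, to which we give weight $1$. By (W1), assertion (3) holds with $K_0=K+2$.

There are finitely many orbits of lifted pieces. Each lifted piece has finitely many links and trivial stabiliser. So the stabiliser of a class acts properly and cocompactly on its subtree. The projection to the Bass--Serre tree is Lipschitz, so this stabiliser is undistorted in $\Lambda$, hence quasiconvex. The stabiliser of $\tilde\eta$ is a finitely generated subgroup of a layer group, and is also quasiconvex. This proves (2).

\smallskip
\emph{Step 5: the lower bound.}
Suppose that $d_w(x,y)\le r$. The layers of $x$ and $y$ are then at distance at most $r$ in the Bass--Serre tree. If they coincide, put $U=\{y\}$. Otherwise, let $\tilde\eta$ be the first edge space between them, and let $U$ be the convex hull of the terminal vertices of its vertical edges, taken in the copy of $T_v$ containing $x$. This hull lies within a uniform distance $K_1$ of those vertices.

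Let $s(r)$ be the least integer with $\rho(s(r))>r$, and suppose that $s(r)\le R$. We claim that $d(x,U)<s(r)$. Otherwise, let $x'$ be the point at distance $s(r)$ from $x$ on the way to $U$ in $T_v$. Then $U$ lies behind $x'$. A piece shielding $[x,x']$ separates $x$ from $U$. When the layers differ, it has zero trace on $\tilde\eta$, so its wall does not extend across $\tilde\eta$. In either case its wall separates $x$ from $y$. Now (W2) gives $d_w(x,y)>r$, a contradiction.

Thus at most $s(r)+K_1+1$ steps take $x$ either to $y$ or to the next layer. By (3), the new point has $d_w$-distance at most $r+K_0(s(r)+K_1+1)$ from $y$. Repeating this at most $r+1$ times reaches $y$. The total length, and all values of $s$ used, are bounded by a number $\beta(r)$ depending only on $r$, $\rho$, $K_0$ and $K_1$. This proves (4).
\end{proof}

\section{Separating distant points}\label{sec:far}

\begin{prop}\label{prop:far}
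Let $X$ be a finite connected $2$-complex with virtually special fundamental group. For every $r$ there is $R$ with the following property. Every finite connected cover of $X$ has a further finite connected cover, whose vertex set admits a $1$-Lipschitz map $\Phi$ to Hilbert space with
\[
\|\Phi(x)-\Phi(y)\|\ge r\quad\text{whenever}\quad d(x,y)\ge R.
\]
\end{prop}

We first treat right-angled Coxeter groups. The induction requires a statement about distances to orbits of standard subgroups, that is, subgroups generated by some of the standard generators.

\begin{lem}\label{lem:racg}
Let $W$ be a finitely generated right-angled Coxeter group. There is a non-decreasing function $\beta_W$ with the following property. For any $R$ and any finite-index $N\trianglelefteq W$, there are a finite transitive right $W$-set $\Omega$ with stabilisers in $N$, and a finite family $\U$ of functions $\Omega\to\ZZ/2$, such that:
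\begin{enumerate}
\item[(a)] at most one member of $\U$ changes value along any edge of the Schreier graph;
\item[(b)] if $F$ is an orbit of a standard subgroup, and at most $r\le R$ members of $\U$ are constant on $F$ and take the other value at $x$, then $d(x,F)\le\beta_W(r)$.
\end{enumerate}
\end{lem}

\begin{proof}
We induct on the number of generators, the trivial group being clear. Write $W=A*_H(H\times\langle t\rangle)$, where $t$ is a generator, $A$ is generated by the others, and $H$ by those commuting with $t$. Take $(\Omega,\U)$ for $A$, $N\cap A$ and a radius $R'$ to be specified.

Let $E$ be the free product of groups $\langle t_\eta\rangle\cong\ZZ/2$, indexed by the $H$-orbits $\eta$ in $\Omega$. For a set $I$ of orbits, put $E_I=\langle t_\eta:\eta\in I\rangle$. The group $W$ acts transitively on $\Omega\times E$ by
\[
(x,\gamma)a=(xa,\gamma)\quad(a\in A),\qquad (x,\gamma)t=(x,\gamma t_{xH}).
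\]
The orbits of $A$ and of $H\times\langle t\rangle$ form a tree. By Bass--Serre theory, a point stabiliser is generated by conjugates of stabilisers in $A$, so it lies in $N$. The group $E$ is the deck group of $\Omega\times E\to\Omega$, and $N$ has finite index. Hence the stabilisers of $\Omega\times E/M$ also lie in $N$ for every sufficiently deep finite-index $M\trianglelefteq E$.

By Theorem~\ref{thm:tools}(5), we can also arrange that, for all $I,I'$,
\begin{equation}\label{eq:dc}
w\in E_IE_{I'}M\ \text{ and }\ |w|\le R+2\quad\Longrightarrow\quad w\in E_IE_{I'}.
\end{equation}
Let $Q$ be the Cayley graph of $E/M$, with one edge for each pair $\{\gamma,\gamma t_\eta\}$. Let $\widetilde Q$ be its mod $2$ homology cover. We use the $W$-set $\Omega\times\widetilde Q$.

Every $1$-cochain on $Q$ has a primitive on $\widetilde Q$. We take two kinds of functions. First, for each edge of $Q$, take a primitive of its indicator. Second, for $u\in\U$, let $I_u$ be the set of orbits on which $u$ is not constant. For each orbit $O\subseteq Q$ of $E_{I_u}$, put
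\[
u_O(x,\gamma)=1_O(\gamma)u(x)+\xi(\gamma).
\]
Here $1_O$ is pulled back to $\widetilde Q$. The function $\xi$ is a primitive of the cochain whose value on $\{\gamma,\gamma t_\eta\}$ is $0$ for $\eta\in I_u$, and $u(\eta)\bigl(1_O(\gamma)+1_O(\gamma t_\eta)\bigr)$ otherwise.

Then $u_O$ does not change along $t$-edges. On a copy of $\Omega$ over $O$ it equals $u$ up to a constant, and on every other copy it is constant. This gives (a).

An orbit of a standard subgroup has the form $F'=F\times\gamma_0E_I$, where $F$ is an orbit of a standard subgroup of $A$. Here $I$ consists of the $H$-orbits meeting $F$ if the subgroup contains $t$, and is empty otherwise. Suppose that at most $r\le R$ of our functions are constant on $F'$ and take the other value at $(x,\gamma)$.

Let $Q_I\subseteq Q$ be the connected subgraph with labels in $I$ through the image of $\gamma_0$. Project a path from $\gamma$ to $\gamma_0$ to $Q$. Let $B$ be the set of edges outside $Q_I$ which it crosses an odd number of times. The functions of the first kind show that $|B|\le r$.

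After collapsing $Q_I$ to a point, $B$ is the edge-disjoint union of a simple path from the image of $\gamma$ to $Q_I$ and some cycles. By \eqref{eq:dc}, the collapsed graph has no cycle of length at most $R$. So $B$ is a path. Its label is a reduced word $w=t_{\eta_1}\cdots t_{\eta_k}$ with $k\le r$, and $\eta_k\notin I$ if $k\ge1$. The rest of the projected chain is supported in $Q_I$, and is the mod $2$ chain of a path there. Therefore $\gamma w\in\gamma_0E_I$.

Suppose that $k\ge1$. Let $u\in\U$ be constant on $\eta_1$ and take the other value at $x$, and let $O$ contain the image of $\gamma$. Since $\eta_1\notin I_u$ and $\eta_k\notin I$, no non-empty prefix of $w$ lies in $E_{I_u}$, and $w\notin E_{I_u}E_I$. By \eqref{eq:dc}, $O$ misses $Q_I$ and all later vertices of the path. So $u_O$ is constant on $F'$, with the value it takes on $\eta_1\times\{\gamma\}$, and it takes the other value at $(x,\gamma)$. There are thus at most $r$ such $u$, and $d(x,\eta_1)\le\beta_A(r)$.

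Move to $\eta_1$ and cross the $t$-edge. This removes the first letter of $w$. By (a), it replaces the bound $r$ by at most $r+\beta_A(r)+1$. After $k$ repetitions we have $\gamma\in\gamma_0E_I$, with a bound $r'$ depending only on $r$ and $\beta_A$.

Finally, let $u$ be constant on $F$ and take the other value at $x$, and choose $O$ as before. Then $u_O$ changes along no edge of $F'$, and it separates $(x,\gamma)$ from $F'$. Hence $d(x,F)\le\beta_A(r')$. Adding the distances defines $\beta_W(r)$. It suffices to take for $R'$ the value of $r'$ corresponding to $r=R$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:far}]
By Theorem~\ref{thm:tools}(3), we may replace $X$ by a finite cover and assume that $\Lambda=\pi_1X$ is a separable subgroup of a right-angled Coxeter group $W$. Fix a spanning tree of $X$. Let $c\ge1$ bound the $W$-lengths of the corresponding generators of $\Lambda$, and let $B\subseteq W$ be the ball of radius $\beta_W(cr^2)$.

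Given a finite connected cover, choose a finite-index $N\trianglelefteq W$ such that $N\cap\Lambda$ lies in the group of that cover and $B\cap N\Lambda\subseteq\Lambda$. This is possible because $\Lambda$ is a virtual retract of $W$. Take $(\Omega,\U)$ from Lemma~\ref{lem:racg} with radius $cr^2$. A $\Lambda$-orbit in $\Omega$ defines a further cover.

Send each vertex of this cover to $\Omega$ along the lifted spanning tree, and put $\Phi=c^{-1/2}(u)_{u\in\U}$, viewing each $u$ as $\{0,1\}$-valued. By (a), $\Phi$ is $1$-Lipschitz.

If $\|\Phi(x)-\Phi(y)\|<r$, then (b) shows that the corresponding points of $\Omega$ differ by an element $b\in B$. They lie in one $\Lambda$-orbit, so $b\in N\Lambda$, and hence $b\in B\cap\Lambda$. This finite set does not depend on the cover. It therefore bounds $d(x,y)$ in terms of $X$ and $r$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proof}

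\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemma~\ref{lem:index}, it suffices to treat $G$. For each $k$, apply Proposition~\ref{prop:walls} with $R=k$ and $\delta=1/k$, obtaining $X$ and $\Lambda$. Let $R_k\ge1$ be the number given by Proposition~\ref{prop:far} for $X$ and $r=k$.

Up to the action of $\Lambda$, only finitely many pairs of walls meet a common ball of radius $R_k$. Their stabilisers are separable by Theorem~\ref{thm:tools}(2). So there is a finite-index $\Lambda'\trianglelefteq\Lambda$ such that distinct walls meeting such a ball lie in distinct $\Lambda'$-orbits.

The sum of each orbit of walls descends to a cocycle on $\Lambda'\backslash\widetilde X$. It has a $\{0,1\}$-valued primitive on the mod $2$ homology cover. Multiply each primitive by the square root of the weight of its wall, and let $\Psi$ be the map with these coordinates.

Pass to the further cover provided by Proposition~\ref{prop:far}. Its $1$-skeleton is the graph of a connected model $Z^{(k)}$. Put $F_k=(\Psi,\Phi)$ on this graph. If $d(x,y)\le R_k$, lift a geodesic between $x$ and $y$ to $\widetilde X$. Its endpoints $\tilde x,\tilde y$ satisfy
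\[
d(\tilde x,\tilde y)=d(x,y),\qquad \|\Psi(x)-\Psi(y)\|^2=d_w(\tilde x,\tilde y).
\]
In particular, $F_k$ is $\sqrt{K_0+1}$-Lipschitz.

Suppose that $\|F_k(x)-F_k(y)\|^2\le r$, where $k^2>r$ and $k\ge\beta(r)$. The coordinate $\Phi$ gives $d(x,y)<R_k$. The coordinate $\Psi$ and Proposition~\ref{prop:walls}(4) then give $d(x,y)\le\beta(r)$. This is \eqref{eq:criterion}.

It remains to identify the sofic approximation. Let $Y$ be the graph $\Delta$ with a rose on $S_v$ attached at each vertex $v$. Fix a vertex $v_0$ and a spanning tree, and let $S$ be the resulting basis of $\pi_1(Y,v_0)$. The graph of $Z^{(k)}$ covers $Y$, so $F_S$ acts transitively on $\Omega_k=Z^{(k)}_{v_0}$. The Schreier graph of $\Omega_k$ is uniformly quasi-isometric to the graph of $Z^{(k)}$.

The kernel of $F_S\to G$ is normally generated by the loops describing the cells. A proportion at least $1-1/k$ of the cells of $Z^{(k)}$ are closed. Hence any given word in this kernel fixes a proportion $1-O(1/k)$ of $\Omega_k$.

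Modulo the kernel, any other word equals a non-trivial reduced loop $a_0e_1a_1\cdots e_na_n$ in the graph of groups. If $n=0$, it has no fixed point for large $k$, by the girth condition on $N_{v_0}$. If $n\ge1$, then $a_i\notin C_{\bar e_i}$ whenever $e_{i+1}=\bar e_i$. Since $N_{t(e_i)}\le C_{\bar e_i}$, every lift of the loop projects to a non-backtracking path of length $n$ in $\Theta$. For $k>n$ this path is not closed. So the original word fixes a proportion $O(1/k)$ of $\Omega_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $G$ be a torsion-free congruence subgroup of $\SL_2(\ZZ[1/p])$. It acts cocompactly and without inversions on the Bruhat--Tits tree of $\SL_2(\mathbb Q_p)$. Its vertex stabilisers have finite index in conjugates of $\SL_2(\ZZ)$ under $\operatorname{GL}_2(\mathbb Q)$. They are therefore non-abelian free groups acting on $\HH^2$ freely, properly and with finite covolume. Theorem~\ref{thm:B} applies.
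\end{proof}

\section{Conclusion}\label{sec:concl}

Coarsely embeddable sofic approximations detect a-T-menability for strictly more groups than HLS groupoids do, even among residually finite groups. Table~\ref{tab} compares the two.

\begin{table}[htbp]
\centering\small
\begin{tabular}{lcccl}
\hline
 & & A-T-menable & Embeddable sofic & \\
Group & A-T-menable & HLS groupoid & approximation & Reference\\
\hline
$\mathbb F_2$ & Yes & Yes & Yes & \cite{AGS,QSWZ}\\
$\SL_2(\ZZ[1/p])$ & Yes & No & Yes & \cite{QSWZ}, Thm.~\ref{thm:A}\\
Burger--Mozes & Yes & No & Yes & \cite{BM}, Thm.~\ref{thm:B}\\
$\SL_3(\ZZ)$ & No & No & No & \cite{AF,QSWZ}\\
\hline
\end{tabular}
\caption{Existence of the two kinds of approximation.}\label{tab}
\end{table}

We have not proved the full converse of the theorem of Alekseev and Finn-Sell. It remains open here whether every finitely generated sofic a-T-menable group has an embeddable sofic approximation. Our method needs free edge groups, so it does not cover $\SL_2(\ZZ[1/n])$ when $n$ has several prime factors.

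\end{document}
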